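\documentclass[11pt]{article}
\usepackage{geometry}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amsthm,amssymb,enumerate,cite,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}

\title{A sharp linearization theorem for the $r$-regularity\\ of diagonal equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section{Introduction}

In his 1933 thesis, Rado \cite{Rado} studied monochromatic solutions of the equation
\begin{equation}\label{EqLinear}
a_1x_1+\dots+a_sx_s=0,
\end{equation}
where the $a_i$ are nonzero integers. Call an equation \emph{$r$-regular} if it has a monochromatic solution however the positive integers are colored with $r$ colors, and \emph{regular} if this holds for every $r$. Rado proved that \eqref{EqLinear} is regular exactly when some nonempty set of its coefficients sums to zero. He also proved that two colors demand much less: \eqref{EqLinear} is $2$-regular as soon as $s\ge3$ and the coefficients do not all have the same sign. Everything between these extremes occurs, since for each $r$ there are linear equations that are $r$-regular and not $(r+1)$-regular \cite{AT,Golowich}.

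Chow, Lindqvist, and Prendiville \cite{CLP} extended Rado's first theorem to the \emph{diagonal equation}
\begin{equation}\label{EqDiagonal}
a_1x_1^k+\dots+a_sx_s^k=0.
\end{equation}
They showed that for $s\ge(1+o(1))k\log k$, equation \eqref{EqDiagonal} is regular if and only if its \emph{linearization} \eqref{EqLinear} is regular. Later work gives counting versions and treats systems \cite{Prendiville,ChapmanChow,Chapman}. For most coefficients, however, neither equation is regular, and these theorems leave open how many colors are needed to avoid \eqref{EqDiagonal}. The published results we know of for a fixed number of colors concern particular nonlinear equations or families, as in \cite{HKM,AG}. Even with one color there are local obstructions. Davenport and Lewis \cite{DL} showed that $k^2+1$ variables guarantee a nontrivial $p$-adic solution of \eqref{EqDiagonal} for every prime $p$, and that $k^2$ do not when $k+1$ is prime.

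If \eqref{EqDiagonal} is $r$-regular then so is \eqref{EqLinear}, because we can give $x$ the color of $x^k$. Here we prove the converse for each fixed $r$, and we find the number of variables it requires. Put
$$\gamma=\begin{cases}2k^2&\text{if } k=2\text{ or }k=4,\\ k^2&\text{otherwise.}\end{cases}$$

\begin{theorem}\label{ThmMain}
Let $k,r\ge2$ and $s>r\gamma$. Then \eqref{EqDiagonal} is $r$-regular if and only if \eqref{EqLinear} is $r$-regular. In that case there is a $c>0$ such that, for all large $N$, every $r$-coloring of $\{1,\dots,N\}$ has at least $cN^{s-k}$ monochromatic solutions of \eqref{EqDiagonal} in distinct integers.
\end{theorem}

\begin{theorem}\label{ThmSharp}
Let $k\ge2$, let $mk+1$ be prime, and let $r\ge m$. For $s=m\lfloor r/m\rfloor k^2$ there are coefficients such that \eqref{EqLinear} is $r$-regular and \eqref{EqDiagonal} is not. The same is true for $k=2$, $r=3$, and $s=14$.
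\end{theorem}

A suitable $m$ exists for every $k$ by Dirichlet's theorem. Thus for each $k\ne2,4$ the bound $s>rk^2$ is exactly optimal for infinitely many $r$, and it is optimal up to an additive constant depending on $k$ for all $r$. Combining both theorems with Rado's two-color theorem gives the following.

\begin{corollary}\label{CorTwo}
Let $k\ge3$ and $k\neq4$. If $s>2k^2$ and the $a_i$ do not all have the same sign, then \eqref{EqDiagonal} is $2$-regular. This fails for $s=2k^2$ whenever $k+1$ or $2k+1$ is prime.
\end{corollary}

For cubes, for example, the exact threshold is $19$ variables. We do not find the threshold for $k=2$ or $k=4$, where a gap of about a factor of two remains, although the last part of Theorem \ref{ThmSharp} shows that squares really are an exception. Our proof also gives no explicit value of $c$.

The proof treats one completion of the rationals at a time. The linear equation supplies monochromatic real solutions. We then add primes one by one, averaging over the exponent of the new prime to select a popular color. This step rests on a density version of the Davenport--Lewis theorem, which we prove with Scherk's addition theorem \cite{Scherk} and, for $p=2$, the pairing of variables used in \cite{DL}. Finally, we return to the integers with a transference lemma of Salmensuu \cite{Salmensuu}, which builds on \cite{Green,EGM,MMS}. Section \ref{SectionProof} contains the main argument. The $p$-adic lemma and Theorem \ref{ThmSharp} are proved in Section \ref{SectionPadic}, and the exponential sum estimates in Section \ref{SectionAnalytic}.

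\begin{remark}
No number of variables makes Corollary \ref{CorTwo} true for three colors. In a positive solution of $x_1^k+\dots+x_{s-1}^k=s^2x_s^k$, the largest term on the left lies between $sx_s^k$ and $s^2x_s^k$. So no solution is monochromatic if $x$ is colored by $\lfloor\log_sx^k\rfloor$ modulo $3$.
\end{remark}

\section{Proof}\label{SectionProof}

Throughout this section, $s>r\gamma$ and \eqref{EqLinear} is $r$-regular. It is enough to prove the counting statement in Theorem \ref{ThmMain}. We write $[M]=\{1,\dots,M\}$ and let $v_p$ be the $p$-adic valuation.

For a finite set $S$ of primes, let
$$X_S=(0,1)\times\prod_{p\in S}\Z_p.$$
We use $\mu$ for the Haar probability measure on $\Z_p$, and also for the product of these measures with Lebesgue measure on $X_S$. The coordinates of $u\in X_S$ are $u_\infty$ and $u_p$. Let $V_\infty\subset(0,1)^s$ and $V_p\subset(\Z_p\setminus\{0\})^s$ be the sets of solutions of \eqref{EqDiagonal}, and let
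$$V_S=V_\infty\times\prod_{p\in S}V_p\subset X_S^s.$$
Each factor is a smooth hypersurface on which any $s-1$ of the variables are local coordinates. These coordinates define the null subsets of $V_S$. In particular, if $Z\subset X_S$ is null, then almost every $(u_1,\dots,u_s)\in V_S$ has all $u_i\notin Z$. Since $s\ge3$, almost every point also has distinct real coordinates $u_{i,\infty}$.

We say that $S$ is \emph{good} if every partition of $X_S$ into $r$ Borel sets has a class $E$ for which $V_S\cap E^s$ is not null.

\begin{lemma}\label{LemmaReal}
The empty set is good.
\end{lemma}

\begin{proof}
The map $u\mapsto u^k$ is a diffeomorphism of $(0,1)$, so we may work with \eqref{EqLinear} in place of \eqref{EqDiagonal}. By compactness, there is an $n_1$ such that every $r$-coloring of $[n_1]$ has a monochromatic solution of \eqref{EqLinear}. For almost every $t\in(0,1/n_1)$, each of $t,2t,\dots,n_1t$ is a density point of the class that contains it. Coloring $n$ by the class of $nt$, we obtain a solution $(z_1,\dots,z_s)$ of \eqref{EqLinear} made of density points of one class $E$.

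Choose $z_2',\dots,z_s'$ independently and uniformly within $\rho$ of $z_2,\dots,z_s$, and define $z_1'$ by \eqref{EqLinear}. Each $z_i'$ lies within $O(\rho)$ of $z_i$ and has a probability density that is $O(1/\rho)$. Hence the probability that every $z_i'$ lies in $E$ tends to $1$ as $\rho\to0$.
\end{proof}

For a Borel set $R\subset\Z_p$ and $n\ge0$, let
$$\delta(R,n)=\frac{\mu(R\cap p^n\Z_p^\times)}{\mu(p^n\Z_p^\times)}.$$
We call a sequence $(\omega_L)$ of finitely supported probability distributions on $\{0,1,2,\dots\}$ \emph{spread} if each $\omega_L$ is nonincreasing and $\omega_L(0)\to0$. Such a sequence is asymptotically shift invariant, like a F{\o}lner sequence. The next lemma is what determines the number of variables. We postpone its proof to Section \ref{SectionPadic}.

\begin{lemma}\label{LemmaPadic}
Let $p$ be prime, let $R_1,\dots,R_s\subset\Z_p$ be Borel sets, and let $(\omega_L)$ be spread. Suppose that the limits
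$$d_i=\lim_{L\to\infty}\sum_n\omega_L(n)\delta(R_i,n)$$
exist and are positive, and that $d_1+\dots+d_s>\gamma$. Then $V_p\cap(R_1\times\dots\times R_s)$ is not null.
\end{lemma}

\begin{lemma}\label{LemmaGood}
Every finite set of primes is good.
\end{lemma}

\begin{proof}
By Lemma \ref{LemmaReal}, it suffices to show that if $S$ is good and $p\notin S$, then $S\cup\{p\}$ is good. Let $E_1,\dots,E_r$ be a Borel partition of $X_S\times\Z_p$, and let $E_j(u)\subset\Z_p$ be the fiber of $E_j$ over $u\in X_S$. The functions
$$g_L(u)=\bigg(\frac1L\sum_{n=0}^{L-1}\delta(E_j(u),n)\bigg)_{1\le j\le r}$$
are bounded in $L^2(X_S;\R^r)$, so a subsequence converges weakly. By Mazur's lemma, we can choose convex combinations of the $g_{L'}$ with $L'\ge L$ that converge in norm as $L\to\infty$, and a subsequence of these converges almost everywhere. This gives one spread sequence $(\omega_L)$ such that the limits
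$$d_j(u)=\lim_{L\to\infty}\sum_n\omega_L(n)\delta(E_j(u),n)$$
exist for all $j$ and all $u$ outside a Borel null set $Z$. They satisfy $\sum_jd_j(u)=1$.

Color $u\notin Z$ by the least $j$ with $d_j(u)\ge1/r$, and give $Z$ the first color. As $S$ is good, there are a color $j$ and a non-null set of $(u_1,\dots,u_s)\in V_S$ with $u_i\notin Z$ and $d_j(u_i)\ge1/r$ for all $i$. For each such point, Lemma \ref{LemmaPadic} applies to the sets $R_i=E_j(u_i)$, because $s/r>\gamma$. By Fubini's theorem, $(V_S\times V_p)\cap E_j^s$ is not null.
\end{proof}

To pass to the integers we use the following form of \cite[Lemma 1]{Salmensuu}. Here $e(z)=e^{2\pi iz}$, $\widehat f(\theta)=\sum_nf(n)e(\theta n)$, and $f*g(n)=\sum_{a+b=n}f(a)g(b)$.

\begin{lemma}[Salmensuu]\label{LemmaTransfer}
Let $s\ge3$, $0<\varepsilon<1$, $K\ge1$, and $s-1<q<s$. There are $\eta,c_0\in(0,1)$ for which the following holds when $M$ is large. Suppose that for $1\le i\le s$ the functions $0\le f_i\le\nu_i$ on $[M]$ satisfy
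\begin{enumerate}[(i)]
\item the average of $f_i$ is at least $1/s+\varepsilon$ on each arithmetic progression $A\subset[M]$ with $|A|\ge\eta M$;
\item $\|\widehat{\nu_i}-\widehat{1_{[M]}}\|_\infty\le\eta M$;
\item $\|\widehat{f_i}\|_q\le KM^{1-1/q}$.
\end{enumerate}
Then $f_1*\dots*f_s(n)\ge c_0M^{s-1}$ for every integer $n\in[M/2,M]$.
\end{lemma}

Now suppose that the counting statement fails. Then for a sequence of $N\to\infty$ there are $r$-colorings $\chi_N$ of $[N]$ with only $o(N^{s-k})$ monochromatic solutions of \eqref{EqDiagonal} in distinct integers. Let $w\ge\max(k,|a_1|,\dots,|a_s|)$ be a parameter that we fix at the end, let $S$ be the set of primes up to $w$, and let $W$ be their product.

We send a positive integer $x<N$ to the point $\iota_N(x)=(x/N,x,\dots,x)$ of $X_S$. These points equidistribute with respect to $\mu$. After passing to a subsequence, the measure with mass $1/N$ at each point of color $j$ converges weakly to $\phi_j\mu$, where the $\phi_j$ are nonnegative Borel functions with sum $1$. By a \emph{box} we mean the product of a subinterval of $(0,1)$ and a residue class whose modulus has all its prime factors in $S$. For every box $\Omega$ we have
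\begin{equation}\label{EqLimit}
\frac1N\#\{x:\chi_N(x)=j,\ \iota_N(x)\in\Omega\}\longrightarrow\int_\Omega\phi_j\,d\mu,
\end{equation}
and for a fixed modulus the convergence is uniform in the interval.

The sets
$$D_h(u)=\{z\in X_S:|z_\infty-u_\infty|\le W^{-h},\ z_p\equiv u_p\ (\mathrm{mod}\ p^h)\text{ for all }p\in S\}$$
are balls in a metric for which $\mu$ is doubling. By the Lebesgue differentiation theorem, almost every $u$ is therefore a \emph{Lebesgue point} of each $\phi_j$, meaning that the average of $|\phi_j-\phi_j(u)|$ on $D_h(u)$ tends to $0$ as $h\to\infty$. Color $u$ by the least $j$ with $\phi_j(u)\ge1/r$. Lemma \ref{LemmaGood} gives a color $j$ and a point $(u_1,\dots,u_s)\in V_S$ such that the $u_{i,\infty}$ are distinct and each $u_i$ is a Lebesgue point of $\phi=\phi_j$ with $\phi(u_i)\ge1/r$.

We next choose a small box around each $u_i$, in such a way that all the terms $a_ix_i^k$ vary by the same amount. Let $h$ be large, and set
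$$Q=W^h,\qquad M=\lfloor N^k/Q^2\rfloor,\qquad Q_i=\prod_{p\in S}p^{\,h-v_p(ka_iu_{i,p}^{k-1})}.$$
Fix an integer $\xi_i$ with $\xi_i\equiv u_{i,p}\pmod{p^h}$ for all $p\in S$. Take an integer $b_i\equiv a_i\xi_i^k\pmod Q$ within $Q$ of $N^k\big(a_iu_{i,\infty}^k-\frac3{4sQ}\big)$, and define
$$P_i(y)=\frac{a_i(\xi_i+Q_iy)^k-b_i}{Q}.$$
For large $h$ and each $p\in S$, the coefficient of $y$ in the numerator has valuation exactly $h$, and the coefficients of $y^2,\dots,y^k$ have valuation greater than $h$. So $P_i\in\Z[y]$, and modulo each $p\in S$ it is a nonconstant linear polynomial. By Hensel's lemma, $P_i$ permutes the residues modulo any integer whose prime factors all lie in $S$.

Since $(u_1,\dots,u_s)\in V_S$, the number $n_0=-(b_1+\dots+b_s)/Q$ is an integer, and $n_0=\frac34M+O(s)$. If $\sum_iP_i(y_i)=n_0$, then the integers $x_i=\xi_i+Q_iy_i$ solve \eqref{EqDiagonal}.

Let $\mathcal Y_i$ be the interval of real $y$ with $\xi_i+Q_iy>0$ and $0<P_i(y)\le M$, and let $Y_i=\mathcal Y_i\cap\Z$. As $N\to\infty$, the range of $(\xi_i+Q_iy)/N$ on $\mathcal Y_i$ converges to the interval
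$$Z_i=\Big\{z>0:\ 0<a_i(z^k-u_{i,\infty}^k)+\frac3{4sQ}\le\frac1Q\Big\}.$$
This interval contains $u_{i,\infty}$, and its length is comparable to $1/Q$. For large $h$ the closures of the $Z_i$ are disjoint subsets of $(0,1)$, and $|P_i'|$ varies on $\mathcal Y_i$ by a factor $1+O(1/Q)$. Let $\Omega_i$ be the box formed by $Z_i$ and the class of $\xi_i$ modulo $Q_i$. For some $h_0$ independent of $h$, this box is contained in $D_{h-h_0}(u_i)$ and has comparable measure. Hence
\begin{equation}\label{EqLebesgue}
\Delta_i(h):=\frac1{\mu(\Omega_i)}\int_{\Omega_i}|\phi-\phi(u_i)|\,d\mu\longrightarrow0\qquad\text{as }h\to\infty.
\end{equation}

For $n\in[M]$, define
\begin{align*}
\nu_i(n)&=\frac M{|Y_i|}\#\{y\in Y_i:P_i(y)=n\},\\
f_i(n)&=\frac M{|Y_i|}\#\{y\in Y_i:P_i(y)=n,\ \chi_N(\xi_i+Q_iy)=j\}.
\end{align*}
The estimates we need for $\nu_i$ come from the circle method and are checked in Section \ref{SectionAnalytic}.

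\begin{lemma}\label{LemmaMajorant}
Let $T=k^2+k+2$. There are constants $C,K\ge1$, depending only on $k$, with the following property. If $0<\eta<1$ and $w\ge(2C/\eta)^k$, and if $h$ and then $N$ are taken large enough, then
$$\|\widehat{\nu_i}-\widehat{1_{[M]}}\|_\infty\le\eta M\qquad\text{and}\qquad\int_0^1|\widehat{\nu_i}(\theta)|^T\,d\theta\le KM^{T-1}.$$
\end{lemma}

We can now fix the parameters. Let $\eta$ be given by Lemma \ref{LemmaTransfer} with $\varepsilon=\frac12(\frac1r-\frac1s)$, $q=s-\frac12$, and the constant $K$ of Lemma \ref{LemmaMajorant}. This $\eta$ depends only on $k$, $r$, and $s$, so we may assume that $w\ge(2C/\eta)^k$ from the start. Condition (ii) of Lemma \ref{LemmaTransfer} then holds.

For condition (iii), note that $s\ge2k^2+1$ implies $q\ge T$. Since $T$ is even, $\int|\widehat{f_i}|^T$ is a weighted count of the solutions of a linear equation, and it can only increase when $f_i$ is replaced by $\nu_i$. Together with $|\widehat{f_i}|\le M$, this gives $\int|\widehat{f_i}|^q\le KM^{q-1}$.

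For condition (i), let $A\subset[M]$ be a progression with $|A|\ge\eta M$. For large $M$ its common difference $d$ is at most $2/\eta\le w$, so $P_i$ permutes the residues modulo $d$. The $y\in Y_i$ with $P_i(y)\in A$ therefore form one residue class modulo $d$ in a subinterval of $\mathcal Y_i$, and this subinterval has relative length $(1+O(1/Q))d(|A|-1)/M$. Up to $o(N)$ exceptions, the corresponding integers $x=\xi_i+Q_iy$ are those with $\iota_N(x)$ in a box $\Omega'\subset\Omega_i$ of modulus $dQ_i$, where
$$\mu(\Omega')=\big(1+O(1/Q)+o(1)\big)\frac{|A|}M\mu(\Omega_i).$$
We also have $|Y_i|=(1+o(1))N\mu(\Omega_i)$. So \eqref{EqLimit} shows, uniformly in $A$, that
$$\frac1{|A|}\sum_{n\in A}f_i(n)=\frac{1+O(1/Q)}{\mu(\Omega')}\int_{\Omega'}\phi\,d\mu+o(1)\ge\frac1r-\frac2\eta\Delta_i(h)-O(1/Q)-o(1).$$
By \eqref{EqLebesgue}, we can fix $h$ so that the right side is at least $1/s+\varepsilon$ for all large $N$.

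Lemma \ref{LemmaTransfer} now gives $f_1*\dots*f_s(n_0)\ge c_0M^{s-1}$. Removing the weights, we find at least $c_0|Y_1|\cdots|Y_s|/M\gg N^{s-k}$ solutions of \eqref{EqDiagonal} in color $j$. Their coordinates are distinct elements of $[N]$, by the position of the intervals $Z_i$. This contradicts the choice of $\chi_N$, and Theorem \ref{ThmMain} follows from Lemmas \ref{LemmaPadic} and \ref{LemmaMajorant}.

\section{$p$-adic details}\label{SectionPadic}

We first prove Lemma \ref{LemmaPadic}, and then give the examples that explain its constant. Scherk's theorem \cite{Scherk} states that if subsets $A,B$ of a finite abelian group both contain $0$, and $a+b=0$ with $a\in A$ and $b\in B$ forces $a=b=0$, then $|A+B|\ge|A|+|B|-1$. We use it through a standard consequence.

\begin{lemma}\label{LemmaZeroSum}
Let $C_1,\dots,C_n$ be subsets of a finite abelian group $H$ with $\sum_i|C_i|\ge|H|$. Then there are a nonempty $I\subset[n]$ and elements $c_i\in C_i$ for $i\in I$ whose sum is $0$.
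\end{lemma}

\begin{proof}
Suppose not. Then $0\notin C_i$, and Scherk's theorem applies each time we add a set $C_i\cup\{0\}$ to the sum of the earlier ones. The sum of all $n$ of these sets then has at least $1+\sum_i|C_i|>|H|$ elements.
\end{proof}

\begin{proof}[Proof of Lemma \ref{LemmaPadic}]
Let $B_i=\{a_ix^k:x\in R_i,\ x\ne0\}$. For a large integer $e$, let $\overline B_i$ be the set of nonzero classes modulo $p^e$ in which $B_i$ has relative measure greater than $1/2$. By the Lebesgue density theorem, the union of these classes converges to $B_i$ in measure as $e\to\infty$.

It is enough to find, for some $e$, a nonempty $I\subset[s]$ and classes $c_i\in\overline B_i$ for $i\in I$ with sum $0$. Indeed, such an $I$ has at least two elements, say $1$ and $2$. For $i\ge3$, let $z_i$ range over $B_i\cap c_i$ if $i\in I$, and over $B_i\cap p^e\Z_p$ otherwise. The latter set has positive measure, because $d_i>0$ forces $\delta(R_i,n)>0$ for infinitely many $n$. For each choice of $z_3,\dots,z_s$, the map $z_2\mapsto z_1=-(z_2+\dots+z_s)$ is a measure-preserving bijection from $c_2$ to $c_1$. So a positive measure of $z_2\in B_2$ have $z_1\in B_1$. Thus $B_1\times\dots\times B_s$ meets the hyperplane $\sum z_i=0$ in a non-null set. The lemma follows, since $(x_i)\mapsto(a_ix_i^k)$ is a local diffeomorphism from $V_p$ to this hyperplane.

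Let $\kappa$ be the index of the $k$-th powers in $\Z_p^\times$. It equals $\gcd(k,p-1)p^{v_p(k)}$ for odd $p$, and $\gcd(k,2)2^{v_2(k)}$ for $p=2$. Hence $\kappa\le k$, unless $p=2$ and $k$ is a power of $2$, in which case $\kappa=2k$. Put
$$\beta_i(\ell)=p^\ell\mu(B_i\cap p^\ell\Z_p^\times),\qquad\beta(\ell)=\sum_{i=1}^s\beta_i(\ell).$$
The $k$-th power map sends Haar measure on $\Z_p^\times$ to Haar measure on its image, so
$$\beta_i(v_p(a_i)+kn)\ge\frac{1-1/p}{\kappa}\,\delta(R_i,n).$$
We average over $\ell\ge0$ with the probability weights $\omega_L(\lfloor\ell/k\rfloor)/k$. Shifting $\omega_L$ by a fixed amount changes it by $O(\omega_L(0))$ in total variation. Therefore, for each fixed $j\ge0$,
$$\liminf_{L\to\infty}\sum_\ell\frac{\omega_L(\lfloor\ell/k\rfloor)}k\,\beta(\ell+j)\ge\frac{1-1/p}{k\kappa}\sum_id_i.$$
It follows that for any nonnegative summable weights $\alpha_0,\alpha_1,\dots$, not all zero, there is an $\ell\geq0$ with
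\begin{equation}\label{EqWindow}
\sum_j\alpha_j\beta(\ell+j)>\frac{(1-1/p)\gamma}{k\kappa}\sum_j\alpha_j.
\end{equation}
Write $H_\ell=p^\ell\Z/p^e\Z$.

\emph{Case 1: $k\kappa\le\gamma$.} Taking $\alpha_j=p^{-j}$ in \eqref{EqWindow} gives $\sum_i\mu(B_i\cap p^\ell\Z_p)>p^{-\ell}$. For large $e$ we then have $\sum_i|\overline B_i\cap H_\ell|>|H_\ell|$, and Lemma \ref{LemmaZeroSum} provides the zero sum.

\emph{Case 2: $k\kappa>\gamma$.} Now $p=2$, $k\ge8$ is a power of $2$, $\kappa=2k$, and the $k$-th powers of units form the group $1+4k\Z_2$. Take
$$(\alpha_0,\dots,\alpha_7)=\big(1,1,1,1,\tfrac12,\tfrac14,\tfrac18,\tfrac1{16}\big)$$
and $\alpha_j=0$ for $j\ge8$. The right side of \eqref{EqWindow} is $79/64$. For $0\le j\le7$, let $C_{i,j}$ be the set of elements of $\overline B_i$ of valuation $\ell+j$. For large $e$,
\begin{equation}\label{EqEight}
\sum_{j=0}^7\alpha_j\sum_i\frac{|C_{i,j}|}{|H_{\ell+j}|}>\frac{79}{64}.
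\end{equation}
As $k\ge8$, for each $i$ at most one of the sets $C_{i,j}$ is nonempty. Each $C_{i,j}$ lies in a single coset of $4kH_\ell$. So it lies in a single coset of $H_{\ell+3}$ and has at most $|H_\ell|/(4k)$ elements.

By a \emph{packet} we mean a nonempty index set $I$ together with a subset $C$ of $\sum_{i\in I}\overline B_i$ that is a translate of some nonempty $C_{i,j}$. At stage $j=0,1,2,3$ we will have a family of packets inside $H_{\ell+j}$ with disjoint index sets, and the \emph{weight} of a packet at that stage is $|C|/|H_{\ell+j}|$. At stage $0$ the packets are the nonempty $C_{i,0}$, with index sets $\{i\}$.

To go from stage $j\le2$ to stage $j+1$, keep the packets that lie in $H_{\ell+j+1}$, so that their weights double. All the others lie in the nontrivial coset of $H_{\ell+j+1}$ in $H_{\ell+j}$. Group them in pairs, and discard the one left over, if there is one. It has weight at most $2^j/(4k)$. Merge each pair into one packet by joining the index sets and translating the larger set by an element of the smaller. The new packet lies in $H_{\ell+j+1}$, and its weight is at least the sum of the two old weights. Finally, add the nonempty $C_{i,j+1}$ as new packets.

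At stage $3$, we also add the nonempty $C_{i,j}$ with $4\le j\le7$. By \eqref{EqEight}, the total weight is now greater than
$$\frac{79}{64}-\frac{1+2+4}{4k}\ge\frac{65}{64}.$$
Applying Lemma \ref{LemmaZeroSum} to the packets in $H_{\ell+3}$ provides the zero sum.
\end{proof}

In the examples for Theorem \ref{ThmSharp}, a $p$-adic coloring avoids \eqref{EqDiagonal}. We make \eqref{EqLinear} $r$-regular by a pigeonhole device of Alexeev and Tsimerman \cite{AT}. We allow rational coefficients, since denominators can be cleared.

\begin{proof}[Proof of Theorem \ref{ThmSharp}]
Let $p=mk+1$ and $t=\lfloor r/m\rfloor$. For $0\le j<kt$ and $1\le n<p$, we will choose a rational number $A_{j,n}\in p^j(n+p\Z_p)$. Put $A_{j,0}=0$, and take as coefficients the $kt(p-1)=mtk^2$ numbers
$$a_{j,n}=A_{j,n}-A_{j,n-1}\in p^j(1+p\Z_p).$$

Color $x=p^vy$, where $p\nmid y$, by the pair consisting of $v$ modulo $t$ and $y^k$ modulo $p$. This uses $tm\le r$ colors. If the $x_{j,n}$ all have the same color, then the terms $a_{j,n}x_{j,n}^k$ of least valuation share the same $j$. There are between $1$ and $p-1$ of them, and their unit parts agree modulo $p$. So they cannot cancel, and \eqref{EqDiagonal} is not $r$-regular.

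Let $g>1$ be a primitive root modulo $p$, and let
$$\Gamma=\{p^jg^b:0\le j\le t,\ 0\le b<m\}.$$
This set has $(t+1)m>r$ elements. The ratio of two distinct elements, taken in a suitable order, is $\lambda=p^{-j}g^b$, where either $1\le j\le t$ and $|b|<m$, or $j=0$ and $1\le b<m$. In the first case $1/(\lambda-1)\in p^j(g^{-b}+p\Z_p)$. In the second case $1/(\lambda-1)$ is a unit that is not congruent to $-1$. Since $2m\le p-1$ and $t<kt$, the numbers $1/(\lambda-1)$ lie in distinct sets $p^j(n+p\Z_p)$ from our list, and none of them has $(j,n)=(0,p-1)$. We may therefore choose the $A_{j,n}$ to include all of these numbers, and then choose $A_{0,p-1}$ so that the sum $\sum_jA_{j,p-1}$ of all the coefficients is $-1$.

In any $r$-coloring, two elements $x$ and $\lambda x$ of $\Gamma$ have the same color. Some set of coefficients has sum $A=1/(\lambda-1)$. Give the corresponding variables the value $\lambda x$ and all other variables the value $x$. This solves \eqref{EqLinear}, because $\lambda A+(-1-A)=0$. Hence \eqref{EqLinear} is $r$-regular.

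For the last statement, choose $A_{j,n}\in8^j(n+8\Z_2)$ for $j=0,1$ and $1\le n\le7$, with
$$A_{0,6}=-2,\qquad A_{0,4}=-\tfrac43,\qquad A_{1,1}=-\tfrac87,\qquad A_{0,7}=-1-A_{1,7}.$$
Define the $14$ coefficients $a_{j,n}\in8^j(1+8\Z_2)$ as before. The same argument with $\Gamma=\{1,2,4,8\}$ shows that \eqref{EqLinear} is $3$-regular. Now color $x$ by $v_2(x)$ modulo $3$. If the $x_{j,n}$ have the same color, then between $1$ and $7$ of the terms $a_{j,n}x_{j,n}^2$ attain the least valuation. Their unit parts are $1$ modulo $8$, and every other term has valuation larger by at least $3$. So the sum is not zero.
\end{proof}

\section{Analytic details}\label{SectionAnalytic}

The estimates below are routine applications of the circle method \cite{Vaughan}. We include them because it matters that $K$ does not depend on $w$, $h$, or the points $u_i$.

\begin{proof}[Proof of Lemma \ref{LemmaMajorant}]
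We drop the index $i$ and write
$$F(\theta)=\frac{\widehat\nu(\theta)}M=\frac1{|Y|}\sum_{y\in Y}e(\theta P(y)).$$
Implied constants in this proof may depend on everything except $N$ and $\theta$. We have $|Y|\asymp N$, $M\asymp N^k$, and $P'\ll N^{k-1}$ on $\mathcal Y$.

The major arcs consist of the points $\theta=b/d+\lambda$ with $1\le d\le N^{1/10}$, $\gcd(b,d)=1$, and $|\lambda|\le N^{1/10-k}$. On such an arc, splitting $Y$ into classes modulo $d$ and comparing each sum with an integral gives
\begin{equation}\label{EqMajor}
F(\theta)=G(b/d)J(\lambda)+O(N^{-4/5}),
\end{equation}
where
$$G(b/d)=\frac1d\sum_{y=1}^de\big(bP(y)/d\big),\qquad J(\lambda)=\frac1{|\mathcal Y|}\int_{\mathcal Y}e(\lambda P(y))\,dy.$$

If $d$ has a prime factor $p\in S$, then $G(b/d)=0$ by the Chinese remainder theorem, since $P$ permutes the residues modulo every power of $p$. Otherwise $a_i$, $Q$, and $Q_i$ are invertible modulo $d$, so $|G(b/d)|$ is the absolute value of a normalized Gauss sum of degree $k$. In both cases \cite[Theorem 4.2]{Vaughan} gives $|G(b/d)|\le Cd^{-1/k}$, with $C\ge1$ depending only on $k$. Moreover, $|G(b/d)|\le Cw^{-1/k}\le\eta/2$ whenever $d>1$.

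Changing variables gives $J(\lambda)=\int_0^M\rho(z)e(\lambda z)\,dz$, where $\rho$ is a monotone probability density. For large $h$ and $N$, it satisfies $|M\rho-1|\le\eta/2$. Using integration by parts for the second bound, we get
\begin{equation}\label{EqJ}
\bigg|J(\lambda)-\frac1M\int_0^Me(\lambda z)\,dz\bigg|\le\frac\eta2,\qquad|J(\lambda)|\le\min\bigg(1,\frac1{M|\lambda|}\bigg).
\end{equation}

The leading coefficient $a$ of $P$ is a nonzero integer independent of $N$. By Dirichlet's approximation theorem, $|a\theta-b/d|\le d^{-1}N^{1/10-k}$ for some reduced fraction with $d\le N^{k-1/10}$. If $\theta$ is not on a major arc, then $d>N^{1/10}/|a|$. Weyl's inequality \cite[Lemma 2.4]{Vaughan} then gives $F(\theta)\ll N^{-\sigma}$ for some $\sigma>0$ depending on $k$.

We can now compare $F$ with $\widehat{1_{[M]}}/M$. On the arc with $d=1$, they differ by at most $\eta/2+o(1)$, by \eqref{EqMajor} and \eqref{EqJ}. Off this arc, $\widehat{1_{[M]}}/M\ll N^{-1/10}$ and $|F|\le\eta/2+o(1)$. This proves the first estimate.

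For the second, \eqref{EqJ} gives $\int_\R|J|^T\le4/M$. So the major arcs contribute at most
$$\frac{2^{T+2}C^T}M\sum_{d\ge1}d^{1-T/k}+o(1/M)$$
to $\int_0^1|F|^T$, and the series converges because $T>2k$. By Vinogradov's mean value theorem \cite{BDG,Wooley}, for $n=k(k+1)/2$ the equation $x_1^k+\dots+x_n^k=y_1^k+\dots+y_n^k$ has $O(N^{k^2+\sigma})$ solutions in $[N]$. Hence $\int_0^1|F|^{T-2}\ll N^{\sigma-k}$, and the remaining $\theta$ contribute $O(N^{-\sigma-k})=o(1/M)$. Therefore $\int_0^1|F|^T\le K/M$ for large $N$, with $K$ depending only on $k$.
\end{proof}

\end{document}
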